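# An exact force-distance relation and the electrostatic self-calibration of tuning fork sensors

Claude

*Autonomous unpublished manuscript*

**Abstract**

Frequency shifts in dynamic force microscopy are usually converted into forces by first-order perturbation theory, with a stiffness and an amplitude taken from separate calibrations. We show that a single-mode sensor operated at constant action obeys an exact relation between its rms frequency and the gradient of a mean tip-sample force. The relation holds for any smooth conservative force law, amplitude and coupling strength. Its bias derivative yields two exact calibration identities, one involving the Kelvin current and one the damping caused by a modulated bias. They determine the amplitude, the direction of oscillation and the stiffness in situ, without a tip model, a known mass or a temperature. The amplitude requires neither a current measurement nor a known detector gain. For an arbitrary linear sensor, including an unbalanced fork with many damped modes, both identities are proved with explicit remainders. The work is theoretical.

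## 1. Introduction

Quantitative force spectroscopy needs a relation between frequency and force, and values for the sensor constants in that relation. Rychen et al. [1] used the small-amplitude law $\Delta f=-\eta\,\partial F/\partial z$ (in our sign convention) for a tuning fork at helium temperatures. Their three calibrations gave $\eta=0.6$, about $1$, and $0.8$ Hz/(N/m). The first and third depend on a room-temperature effective mass, and the second on the second derivative of a very small capacitance.

The relation is known for all amplitudes to first order in the interaction [2,3], and approximate inversions are in routine use [4]. Dagdeviren, Basaran and Guner [5] recently included all orders by numerical iteration with a simulated oscillator. They take the stiffness $k$ and the amplitude $A$ as inputs.

Of these two constants, electrical energy balance gives only the product $kA^2$ [6,7]. Thermal noise gives $k$ if the detector is calibrated, but is easily corrupted by vibrations in a cryostat [8,9]. The amplitude can be fitted by comparing data taken at different drive levels [10,11], and the tilt of a lateral sensor by simulating tunnelling images [12]. Forks raise further problems because their prongs are coupled [13]. Using optical calibration, Hao et al. [14] found stiffnesses between 22 and 31 kN/m for nominally identical bare forks, as well as a mixing of the conservative and dissipative signals.

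In this paper we derive a force-distance relation and calibration identities that hold in closed form to all orders. Several ingredients are known. Capacitance gradients serve as force references in the electrical nanobalance [15], which adapts Kibble's watt balance, and in colloidal probe calibration [16]. The Kelvin method of Ref. 1 belongs to the same family. Damping by a phase-locked bias is used in Kelvin probe microscopy [17]. Differentiation at constant action underlies the classical Hellmann-Feynman theorem [18]. To our knowledge the exact identities, the calibration they provide and the error bounds are new. Section 3 treats the calibration, and section 4 the evaluation of force and dissipation curves.

## 2. Setup

### 2.1 The tip-sample junction

Let $\mathbf x$ be the position of the tip and $U$ the bias. We assume that the force on the tip and its charge derive from one smooth function $W(\mathbf x,U)$:

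$$\mathbf F=\nabla W,\qquad Q=\partial_U W. \tag{1}$$

For two metals, $W$ is $\tfrac12C(\mathbf x)(U-U_0)^2$ minus the van der Waals and chemical energies, where $U_0$ is the contact potential. We never use this form. Eq. (1) allows any tip shape, patch potentials, nonlinear semiconductor screening, and relaxation of tip and sample, provided these follow the motion without delay or hysteresis. Stray capacitances are treated in section 3.2.3 and tip-sample friction in section 4.

### 2.2 The sensor and the measured quantities

Let $\mathbf r$ be the rest position of the tip, which is set by the scanner. Let $s(t)$ be a detector signal proportional to the deflection, in arbitrary units. Then $\mathbf x=\mathbf r+\mathbf b\,s$ with an unknown constant vector $\mathbf b$. A single mode obeys

$$M(\ddot s+\Gamma\dot s+\omega_0^2s)=\mathbf b\cdot\mathbf F(\mathbf r+\mathbf bs,U), \tag{2}$$

where $\omega_0=2\pi f_0$ and $M$ is a second unknown constant. The direction of oscillation, the stiffness and the calibration constant are

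$$\mathbf e=\frac{\mathbf b}{|\mathbf b|},\qquad k=\frac{M\omega_0^2}{|\mathbf b|^2},\qquad \eta=\frac{f_0}{2k}. \tag{3}$$

Here $k$ belongs to the whole mode and is twice the prong stiffness of Ref. 1.

As in Ref. 5, the drive is proportional to the velocity, so $\Gamma$ is the intrinsic damping rate minus the feedback gain. It is known in absolute units from the ring-down rate and the relative change of the gain. At constant bias, energy balance forces $\Gamma=0$ in a steady oscillation. A sinusoidal drive is treated in section 3.3.

We call an oscillation *regular* if the acceleration is nonzero at both turning points. It may be strongly anharmonic, and the force gradient may exceed $k$ along part of the path. Let $T=1/f$ be the period, $\langle\cdot\rangle$ the time average, and $\tilde s=s-\langle s\rangle$. We define

$$j=\oint\dot s^2dt,\qquad X=\frac{\omega_0^2}{j}\oint\tilde s^2dt,\qquad Y=\frac1j\oint\tilde s\,Q\,dt. \tag{4}$$

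The action is $Mj$. All three quantities involve only ac signals. In particular, $Y$ needs only the oscillating part of $Q$, which is the integral of the Kelvin current. In terms of the harmonics $s_n$ of the signal,

$$X=\Big(\frac{f_0}{f}\Big)^2(1-\rho),\qquad \rho=\frac{\sum_{n\ge2}(n^2-1)|s_n|^2}{\sum_{n\ge1}n^2|s_n|^2}. \tag{5}$$

Thus $f_0/\sqrt X$ is the rms frequency of the signal.

The amplitude controller is set to keep $j=\langle\dot s^2\rangle/f$ constant. Except in section 3.3, derivatives of orbit averages with respect to $\mathbf r$ and $U$ are taken at constant $j$.

## 3. Force calibration

*3.1 Single-mode oscillator*

We define the mean force with the kinetic energy as weight:

$$\bar F=\frac1j\oint \mathbf e\cdot\mathbf F\;\dot s^2\,dt .$$

**Result 1.** *Every regular oscillation belongs to a smooth local family with constant $j$, on which*

$$\mathbf e\cdot\nabla\bar F=k\,(X-1),\qquad \partial_U\bar F=\frac{\omega_0^2}{|\mathbf b|}\,Y. \tag{6}$$

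*Proof.* Put $\Phi(s)=\tfrac12M\omega_0^2s^2-W(\mathbf r+\mathbf bs,U)$. At energy $E$ the speed is $w(s)=\sqrt{2(E-\Phi)/M}$. Let $s_\pm$ be the turning points, and define $\bar s$ by

$$j=2\int_{s_-}^{s_+}w\,ds,\qquad j\bar s=\oint s\,\dot s^2dt=2\int_{s_-}^{s_+}s\,w\,ds .$$

The turning points are simple zeros of $E-\Phi$. The substitution $2s=s_++s_-+(s_+-s_-)\cos\phi$ therefore shows that both integrals are smooth in $(E,\mathbf r,U)$.

On differentiating them, no boundary terms appear because $w(s_\pm)=0$. The new integrands have only inverse-square-root singularities. At fixed $s$ we have $Mw\,dw=dE+\mathbf F\cdot d\mathbf r+Q\,dU$, and $ds/w$ is the time element. Hence

$$M\,dj=\oint(dE+\mathbf F\cdot d\mathbf r+Q\,dU)\,dt,$$

$$M\,d(j\bar s)=\oint s\,(dE+\mathbf F\cdot d\mathbf r+Q\,dU)\,dt .$$

The first line gives $M\,\partial j/\partial E=T>0$, so the family with constant $j$ exists. On this family we subtract $\langle s\rangle$ times the first line from the second. The term with $dE$ drops out:

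$$Mj\,d\bar s=\oint\tilde s\,(\mathbf F\cdot d\mathbf r+Q\,dU)\,dt. \tag{7}$$

Multiplying eq. (2) by $\tilde s$ and integrating by parts gives $\oint\tilde s\,\mathbf b\cdot\mathbf F\,dt=Mj(X-1)$. Eq. (7) then yields

$$\mathbf b\cdot\nabla\bar s=X-1,\qquad M\,\partial_U\bar s=Y. \tag{8}$$

Finally, we multiply eq. (2), with $\Gamma=0$, by $\dot s^2$ and integrate. Since $\oint\ddot s\,\dot s^2dt=0$, we obtain $\bar F=k|\mathbf b|\bar s$. Together with eq. (8) this proves eq. (6). ∎

For weak coupling, $X-1\to-2\Delta f/f_0$ and the weight becomes a semicircle. The first relation in eq. (6) then reduces to Giessibl's formula [2], and at small amplitude to the law used in Ref. 1. Eq. (6) itself includes the static deflection and all harmonics.

*3.2 Calibration with the bias voltage*

Eq. (8) gives two derivatives of the same function $\bar s$. Equating the mixed second derivatives removes $\bar s$ and leaves only measured quantities and sensor constants.

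*3.2.1 Kelvin current*

**Result 2.** *On any family of regular oscillations with constant $j$,*

$$M\,\partial_UX=\mathbf b\cdot\nabla Y. \tag{9}$$

*Proof.* Apply $M\partial_U$ to the first relation in eq. (8) and $\mathbf b\cdot\nabla$ to the second. ∎

For an electrically driven fork we take $s$ to be the motional charge. Then $M$ is the motional inductance $L$, which is read from the admittance curve at the working temperature. Eq. (9) becomes a linear equation for $\mathbf b$ alone.

For oscillation along the surface normal $z$, no data need to be differentiated. Integrating eq. (9) over a rectangle covered by the family gives

$$b=L\,\frac{\displaystyle\int_{z_1}^{z_2}[X(z,U_2)-X(z,U_1)]\,dz}{\displaystyle\int_{U_1}^{U_2}[Y(z_2,U)-Y(z_1,U)]\,dU},\qquad \eta=\frac{b^2}{8\pi^2f_0L}. \tag{10}$$

A rectangle with nonzero denominator exists unless $\partial_zY$ vanishes identically.

For comparison with Ref. 1 we give the weak-coupling limit. Let $Q_1$ be the amplitude of the tip charge in phase with the displacement, and $I$ the amplitude of the motional current. Inserting $X\simeq1-2\Delta f/f_0$, $Y\simeq Q_1/(\omega_0^2s_1)$ and $kA^2\simeq LI^2$ into eq. (9) gives

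$$\eta\simeq-A\,\frac{\partial_Uf}{\partial_zQ_1},\qquad A\simeq-\frac{2LI^2}{f_0}\,\frac{\partial_Uf}{\partial_zQ_1}. \tag{11}$$

The first formula is the Kelvin method of Ref. 1, which is therefore not restricted to small amplitudes. The second supplies the amplitude that this method had to assume.

The static capacitance method has no such cancellation. For $\partial C/\partial z\propto1/z$ and weak coupling, it overestimates $\eta$ by the factor $2(z/A)^2\,[z/\sqrt{z^2-A^2}-1]$. At $A=0.8z$ this factor is $25/12$.

Eq. (10) still depends on the gains of the current amplifiers. The next method removes this dependence from $\mathbf b$.

*3.2.2 Bias-induced damping*

We add to the bias a small periodic voltage $u(t)$ obtained by integrating the detector signal, $\dot u=\lambda\tilde s$. The controller must then change $\Gamma$ to maintain the oscillation. The measured quantity is $D=-d\Gamma/d\lambda$ at $\lambda=0$.

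**Result 3.** *Every regular oscillation continues to a periodic state for small $\lambda$, and*

$$\partial_UX=\mathbf b\cdot\nabla D,\qquad Y=MD. \tag{12}$$

*Proof.* Write $\dot u=\lambda(s-\sigma)$ with a constant $\sigma$, and start from $s=s_+$, $\dot s=0$, $u=0$. Since $\ddot s\ne0$ there, the time $T$ of the next maximum of $s$ is smooth in $(\lambda,\sigma,\Gamma)$. The motion is periodic if

$$\int_0^T(s-\sigma)\,dt=0,\qquad s(T)-s_+=0 .$$

At $\lambda=0$ these conditions hold for $\sigma=\langle s\rangle$ and $\Gamma=0$. There the first has $\sigma$-derivative $-T$. The second is independent of $\sigma$, and its $\Gamma$-derivative is $-Mj/\Phi'(s_+)\neq0$, because the energy lost per cycle is $M\Gamma j$. The implicit function theorem gives the periodic state.

For any such state, multiply eq. (2) by $\dot s$ and integrate. With $\dot W=\mathbf F\cdot\dot{\mathbf x}+Q\dot u$ we find

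$$M\Gamma j=\oint\mathbf F\cdot\dot{\mathbf x}\,dt=-\oint Q\,\dot u\,dt=-\lambda jY .$$

Letting $\lambda\to0$ gives $Y=MD$. This limit is the same for every family of periodic states that tends to the given oscillation, so it does not depend on the details of the controller. Eq. (9) now gives the other identity. ∎

The first identity in eq. (12) determines $\mathbf b$ without any current measurement and without $M$. It applies equally to a mechanically driven qPlus sensor and to a cantilever with optical detection. Its integrated form is the formula for $b$ in eq. (10), with $Y/L$ replaced by $D$.

For weak coupling, a displacement $A\cos\omega t$ and a modulation $u_s\sin\omega t$, the identity reads

$$A\simeq4\pi\,\frac{\partial f/\partial U}{\partial^2\Gamma/\partial z\,\partial u_s}. \tag{13}$$

The voltages enter only through the ratio of the ac to the dc bias at the junction. One Kelvin current measurement at a point with $D\ne0$ then gives $M=Y/D$, and eq. (3) gives $k$ and $\eta$. For a fork, the equality $Y/D=L$ is an independent check.

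*3.2.3 Tilt, reference standards and stray capacitance*

Each point $(\mathbf r,U)$ supplies one linear equation for $\mathbf b$. Three points with linearly independent $\nabla D$ determine the whole vector, including the tilt whose importance is discussed in Ref. 19. Further points test the assumptions. Above a laterally uniform sample only $b_z$ is obtained, but then only $b_z$ enters eq. (2).

The method uses one length reference, the scanner, and for $k$ one energy reference, charge times voltage. Neither can be dispensed with:

- The replacement $(\mathbf r,\mathbf b,W(\mathbf x,U))\to(\mu\mathbf r,\mu\mathbf b,W(\mathbf x/\mu,U))$ leaves all signals unchanged but multiplies the amplitude by $\mu$.
- The replacement $(M,W)\to(\mu M,\mu W)$ leaves the motion unchanged but multiplies $Q$ and $k$ by $\mu$.

Conductors that do not translate with the tip add a term $W_b(\mathbf r,s,U)$ to $W$. Put $N=(\partial_s-\mathbf b\cdot\nabla)W_b$. Eq. (7) remains valid if $\mathbf F$ and $Q$ denote the $\mathbf r$- and $U$-derivatives of the total function, while the right side of eq. (2) becomes $\mathbf b\cdot\mathbf F+N$. The same steps give

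$$M\,\partial_UX=\mathbf b\cdot\nabla Y+\partial_U\Big(\frac1j\oint\tilde s\,N\,dt\Big). \tag{14}$$

The correction vanishes whenever $N$ is constant over the swing. This includes every $W_b=w_0(\mathbf r,U)+s\,w_1(U)$. Thus a lead capacitance that varies only with the scanner position causes no error, and neither does direct linear actuation of the quartz by the bias line. Only the variation of $N$ across the swing matters.

*3.3 Arbitrary linear sensors*

We now drop eq. (2) and assume only that the sensor is linear and time invariant. It may have any number of damped modes, and the tip may move on an ellipse.

The sensor is driven sinusoidally at a fixed frequency $\omega$. The complex drive amplitude $V$ is adjusted so that the fundamental $s_1$ of the detector signal has constant amplitude and phase. We write $\theta=\omega t$ and $\mathbf F_1=2\langle\mathbf Fe^{-i\theta}\rangle$, and define $Q_1$ in the same way. Since $s_1$ is linear in $V$ and $\mathbf F_1$, solving for $V$ gives

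$$V=V_0-\boldsymbol\beta\cdot\mathbf F_1,\qquad \mathbf x=\mathbf r+\boldsymbol\xi+\mathcal C\mathbf F,\qquad \boldsymbol\xi=\mathbf a_c\cos\theta+\mathbf a_s\sin\theta. \tag{15}$$

The unknowns are the complex force sensitivity $\boldsymbol\beta$ and the real amplitude vectors $\mathbf a_c$ and $\mathbf a_s$. Dot products contain no complex conjugation.

The operator $\mathcal C$ multiplies the $n$th harmonic by a matrix $c_n$. For $n\neq\pm1$ this is the tip compliance at $n\omega$. For $n=\pm1$ it is the compliance with the detector signal held fixed, from which the driven resonance is absent.

Let $c\le\sum_n\|c_n\|$ be the norm of $\mathcal C$ on continuous periodic functions with the maximum norm. For a single mode driven at $\omega_0$ we have $c_{\pm1}=0$, and for any damping

$$c\le\frac1k\Big(1+2\sum_{n\ge2}\frac1{n^2-1}\Big)=\frac5{2k}.$$

We allow a bias $U+u_c\cos\theta+u_s\sin\theta$ and evaluate all derivatives at $u_c=u_s=0$. Along the orbit put $K=\nabla\nabla W$, $\mathbf G=\nabla Q$ and $H=\nabla\nabla Q$. Let $\kappa$, $g$, $h$ and $\tau$ be the maxima of the norms of $K$, $\mathbf G$, $H$ and $\nabla\nabla\nabla W$.

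**Result 4.** *At any periodic state with $\epsilon=c\kappa<1$,*

$$\big|\partial_UV+\boldsymbol\beta\cdot\nabla Q_1\big|\le4|\boldsymbol\beta|\,g\,\frac{\epsilon}{1-\epsilon}, \tag{16}$$

$$\big|i\,\partial_UV+\mathbf a_c\cdot\nabla\,\partial_{u_s}V-\mathbf a_s\cdot\nabla\,\partial_{u_c}V\big|\le4|\boldsymbol\beta|\,(|\mathbf a_c|+|\mathbf a_s|)\,\delta, \tag{17}$$

*where $\delta=h\,[(1-\epsilon)^{-2}-1]+c\,\tau g\,(1-\epsilon)^{-3}$.*

*Proof.* The state solves $\mathbf F=\nabla W(\mathbf r+\boldsymbol\xi+\mathcal C\mathbf F,U)$. By the Neumann series, $(1-K\mathcal C)^{-1}$ and $(1-\mathcal CK)^{-1}$ exist. Each has norm at most $1/(1-\epsilon)$ and differs from the identity by at most $\epsilon/(1-\epsilon)$. By the implicit function theorem, the state is locally unique and depends smoothly on the waveforms $\mathbf r+\boldsymbol\xi(\theta)$ and $U(\theta)$.

Vary these waveforms in the directions $\mathbf p(\theta)$ and $\varphi(\theta)$, and denote the derivatives by subscripts. Then

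$$\mathbf x_{\mathbf p}=(1-\mathcal CK)^{-1}\mathbf p,\qquad \mathbf F_\varphi=(1-K\mathcal C)^{-1}(\mathbf G\varphi),\qquad \mathbf x_\varphi=\mathcal C\mathbf F_\varphi,$$

$$\mathbf F_{\mathbf p,\varphi}=(1-K\mathcal C)^{-1}\big(\varphi H\mathbf x_{\mathbf p}+\nabla\nabla\nabla W[\mathbf x_{\mathbf p},\mathbf x_\varphi]\big). \tag{18}$$

Taking $\varphi=1$ shows that $\partial_U\mathbf F$ differs from $\mathbf G$ by at most $g\epsilon/(1-\epsilon)$ at every $\theta$. Taking $\mathbf p$ constant in $Q_{\mathbf p}=\mathbf G\cdot\mathbf x_{\mathbf p}$ shows the same for $\nabla_{\mathbf r}Q$. The left side of eq. (16) equals

$$2\,\big|\boldsymbol\beta\cdot\langle(\nabla_{\mathbf r}Q-\partial_U\mathbf F)e^{-i\theta}\rangle\big|,$$

so eq. (16) follows.

Eq. (18) and the same operator bounds give

$$\|\mathbf F_{\mathbf p,\varphi}-\varphi H\mathbf p\|\le\delta\,\|\mathbf p\|\,\|\varphi\|. \tag{19}$$

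At constant bias, shifting $\boldsymbol\xi$ in time shifts the whole state. Therefore $d(\partial_U\mathbf F)/d\theta=\mathbf F_{\boldsymbol\xi',1}$, where $\boldsymbol\xi'=-\mathbf a_c\sin\theta+\mathbf a_s\cos\theta$. Consider

$$\mathbf Z=\mathbf F_{\boldsymbol\xi',1}+\mathbf F_{\mathbf a_c,\sin}-\mathbf F_{\mathbf a_s,\cos}.$$

The three leading terms $\varphi H\mathbf p$ cancel, so eq. (19) gives $\|\mathbf Z\|\le2\delta(|\mathbf a_c|+|\mathbf a_s|)$. After an integration by parts in the first term, the left side of eq. (17) equals $2|\boldsymbol\beta\cdot\langle\mathbf Ze^{-i\theta}\rangle|$. This proves eq. (17). ∎

Eq. (16) calibrates the force and eq. (17) the motion, each in magnitude and phase. Neither uses an equivalent circuit. If the fork is reciprocal and $s$ is the charge conjugate to $V$, then $\mathbf a_c-i\mathbf a_s=\boldsymbol\beta s_1$ and eq. (16) alone suffices. The constants on the right sides enter only the error bar, so rough upper bounds for them are enough.

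As an illustration we take $k=28$ kN/m, $A=20$ nm and a tip radius $R=10$ nm, corresponding to Ref. 1. We assume normal motion at $z=25$ nm, $U-U_0=2$ V, and a purely electrostatic force with $\partial C/\partial x=-2\pi\varepsilon_0R^2/[x(x+R)]$. To allow for further modes we assume $c=10/k$, four times the single-mode bound.

Then $\kappa=0.040$ N/m and $\epsilon=1.4\times10^{-5}$. The signal follows from $\langle\cos\theta/(z+A\cos\theta)\rangle=(1-z/\sqrt{z^2-A^2})/A$. Relative to $|\partial_UV|$, the bound in eq. (16) is about $12\epsilon$, below 0.02%. The bound in eq. (17) is about $230\epsilon$, below 0.4%.

The signals in this example are small: a Kelvin current of 85 fA and a force amplitude of 50 pN, equivalent to a shift of 1.4 mHz. We therefore expect noise and the scanner calibration to dominate the remainders in practice.

## 4. Force distance curves

We return to eq. (2) with motion along $z$. Suppose that the oscillation stays regular along the approach curve and that the force vanishes far from the sample. Eq. (6) and $\bar F=kb\bar s$ then give the mean force and the equally weighted mean tip position by a single integration:

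$$\bar F(z)=-k\int_z^\infty\big(X(z')-1\big)\,dz',\qquad \bar z=z+\bar F/k. \tag{20}$$

This curve is exact, but it is an average over the swing. By Taylor's theorem, $\bar F$ differs from $F(\bar z)$ by at most $\tfrac12A^2\max|F''|$, where $2A$ is the peak-to-peak amplitude. Finer structure still requires a deconvolution [4,5], on which eq. (20) is an exact constraint.

Often only $f$ is recorded, and not the harmonics in eq. (5). The resulting error has a definite sign and a bound that does not depend on the amplitude.

**Result 5.** *If $|F'|\le\epsilon_0k$ along the swing, with $\epsilon_0<3/4$, then*

$$0\le k\Big(\frac{f_0^2}{f^2}-1\Big)-\frac{d\bar F}{dz}\le\frac{k\,\epsilon_0^2}{12\,(1-\epsilon_0)(1-4\epsilon_0/3)^2}. \tag{21}$$

*Proof.* By eqs. (5) and (6), the middle expression equals $k(f_0/f)^2\rho\ge0$.

Let $q=bs$. The velocity $v=\dot q$ obeys $\ddot v+\omega_0^2(1-F'/k)v=0$ and has two zeros per period. Sturm's comparison theorem therefore gives $f^2\ge(1-\epsilon_0)f_0^2$.

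The harmonics satisfy $k(1-n^2f^2/f_0^2)\,q_n=F_n$. Parseval's theorem applied to $\dot F=F'\dot q$ gives $\sum n^2|F_n|^2\le\epsilon_0^2k^2\sum n^2|q_n|^2$. Hence

$$\rho\le\epsilon_0^2\,\sup_{n\ge2}\frac{1-n^{-2}}{[n^2(1-\epsilon_0)-1]^2}=\frac{3\epsilon_0^2}{4(3-4\epsilon_0)^2}.$$

The supremum is attained at $n=2$, because for $n\geq3$ the bracket is at least $8-9\epsilon_0\ge2(3-4\epsilon_0)$. Combining the bounds on $f$ and $\rho$ proves eq. (21). ∎

For the fork of Ref. 1 and force gradients up to 100 N/m, the bound is 0.031 N/m.

Rychen et al. observed dissipation already in the attractive regime, so it matters whether friction spoils these relations. Add a term $-\nu\gamma(\mathbf x)\dot s$ to the right side of eq. (2), with a smooth profile $\gamma$ and a small strength $\nu$.

The conditions that $s(T)=s_+$ and that $j$ keep its value determine $\Gamma$ and $s_+$ smoothly and uniquely near $\nu=0$. Indeed, at $\nu=\Gamma=0$ the first condition holds for all $s_+$ and has nonzero $\Gamma$-derivative, while $\partial j/\partial s_+\neq0$. Time reversal maps a solution with $(\nu,\Gamma)$ to one with $(-\nu,-\Gamma)$. By uniqueness, $X$, $Y$ and the mean conservative force $\bar F$ are even in $\nu$. Eqs. (6) and (9) therefore acquire no error of first order in the friction. The power dissipated in the junction is exactly $-M\Gamma jf$, which is known in absolute units once $M$ is calibrated.

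For a general sensor with normal motion and force, eq. (15) gives $F_1=(V_0-V)/\beta$ for any interaction, dissipative or not. With $a=a_c-ia_s$, the power absorbed by the junction is

$$-\langle F\dot x\rangle=\frac\omega2\,\mathrm{Im}\,\frac{(V-V_0)\,a^*}{\beta}-\omega\Big\langle F\,\frac{d}{d\theta}\,\mathcal CF\Big\rangle. \tag{22}$$

The last term is quadratic in the force and vanishes if the residual compliances $c_n$ are real. The phases of $a$ and $\beta$ obtained from Result 4 thus separate tip-sample dissipation from a linear admixture of the conservative force. In Ref. 14 such a separation required a laser drive and an interferometer.

## 5. Conclusions

At constant action, the force-gradient law of a single-mode sensor has an exact form, eq. (6), valid for all amplitudes and coupling strengths. The equality of its mixed derivatives with respect to position and bias calibrates the sensor. Amplitude, direction and stiffness follow from linear equations in data taken at one setting of the action, with no model of the junction. This removes the assumed mass, the assumed amplitude and the small-amplitude approximation from the calibrations of Ref. 1. Unlike the later methods discussed above, it needs no finite-element stiffness, thermal spectrum, interferometer or force deconvolution.

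For arbitrary linear sensors the calibration holds up to the explicit remainders in eqs. (16) and (17). In both settings it requires a calibrated scanner and a junction that can be biased and is free of hysteresis over the calibration range. The precision attainable in a given microscope remains to be established by experiment.
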